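\documentclass[11pt,a4paper,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theo1}{Theorem}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemma}[theo]{Lemma}
\numberwithin{equation}{section}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\NN}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\hook}{\mathbin{\lrcorner}}
\newcommand{\p}{\partial}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Jac}{Jac}

\begin{document}
\title{Conics, Jacobians, and tri--K\"ahler metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of the theorem of Dunajski and Tod, which builds on work of Moraru, that the zero set of a solution to a linear system on the space of conics $SL(3,\R)/SO(3)$ carries an anti--self--dual conformal structure with three scalar--flat K\"ahler structures. The K\"ahler forms are written in terms of the Jacobian of three conics, and their properties follow from the classical description of this Jacobian at a common point of the conics. We also correct and prove the converse statement in the theorem.
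\end{abstract}
\maketitle

\section{Introduction}

In twistor theory \cite{penrose, AHS} an anti--self--dual conformal structure is encoded in a complex three--fold, and the K\"ahler metrics in the conformal class appear as divisors \cite{pontecorvo}. Three such metrics lead to a map to $\CP^2$ which sends twistor lines to conics. Moraru \cite{moraru} started from such a map, and obtained anti--self--dual four--manifolds as zero sets of solutions to linear PDEs on the space of conics.

Dunajski and Tod \cite{DT} made this construction explicit. Let $M=SL(3,\R)/SO(3)$ be the space of positive definite quadratic forms $A(Z)=A_{ij}Z^iZ^j$ on $\R^3$ with $\det A=1$. In matrix notation their metric and cubic form on $M$ are
\[
g(V,V)=4\Tr\big((A^{-1}V)^2\big),\qquad G(V,V,V)=-8\Tr\big((A^{-1}V)^3\big),
\]
and their equations are
\begin{equation}\label{system}
\Delta_gF=-\frac1{12}F,\qquad \Box F=\frac1{24}dF,
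\qquad\mbox{where}\quad(\Box F)_a={G_a}^{bc}\nabla_b\nabla_cF .
\end{equation}
Write $A=BB^T$ with $B\in SL(3,\R)$, and parametrise the conic $A(Z)=0$ by
\begin{equation}\label{param}
Z(s,t)=\big(s^2-t^2,\;2st,\;i(s^2+t^2)\big)B^{-1}.
\end{equation}
A vector $V\in\C\otimes T_AM$ is a quadratic form, and $\rho(V)=V(Z(s,t))$ identifies it with a binary quartic. Using $g$, the one--form $dF$ also gives a quartic $\rho(dF)$. Let $\langle\;,\;\rangle_k$ denote the $k$th transvectant, and on $X=\{F=0\}$ consider the cones
\[
\NN=\{V:\ \rho(V)=h\iota,\ \ h\mbox{ cubic},\ \ \iota\mbox{ linear},\ \ \langle h,\rho(dF)\rangle_3=0\}.
\]
The non--degeneracy condition of \cite{DT} is $J\neq0$, where $J$ is the cubic invariant of $\rho(dF)$. Up to a constant factor, $J=G(\nabla F,\nabla F,\nabla F)$.

The main theorem of \cite{DT} (Theorem 2 there) says that for solutions of (\ref{system}) these cones define an anti--self--dual, tri--K\"ahler conformal structure. Anti--self--duality is obtained there from a spinor computation of commutators. The self--duality and the closure of the K\"ahler forms are verified by computer algebra. Anti--self--dual metrics arising from conics are also the subject of the dissertation \cite{gomes}.\footnote{Our account of \cite{moraru} relies on \cite{DT}, and we have not been able to consult the full text of \cite{gomes}.}

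The proof below needs no twistor space, spin connection or machine computation. We keep two ideas from \cite{DT}: to look for a triple of two--forms linear in $dF$, and to normalise them as in (\ref{Omega}). The new ingredient is a formula for this triple,
\[
\Sigma_i(U,V)=dF\big(\p_i\Jac(A,U,V)\big),
\]
where $\Jac$ is the Jacobian determinant of three ternary quadratic forms. In \S\ref{sec_cone} we rewrite (\ref{system}) with constant coefficients, and recall a classical property of the Jacobian (Lemma \ref{lem_jac}). In \S\ref{sec_kahler} this property gives both the self--duality of the $\Sigma_i$ and an identity (\ref{key}), from which we read off a whole sphere of K\"ahler structures. Anti--self--duality then requires no further computation. The converse in part (2) below is treated separately in \S\ref{sec_converse}, and the Appendix contains short arguments for two other results of \cite{DT}.

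\begin{theo1}\label{main}
Let $F$ be a smooth real function on an open subset of $M$, with $J\neq0$ on $X=\{F=0\}$. Then $\NN$ is the null cone of an oriented Riemannian conformal structure $[\gamma]$ on $X$, and the two--forms $\Omega^{(1)},\Omega^{(2)},\Omega^{(3)}$ given by (\ref{Omega}) are a basis of $\Lambda^2_+(X)$. Moreover:
\begin{enumerate}
\item If $F$ solves (\ref{system}), then $[\gamma]$ is anti--self--dual.
\item If $F$ solves (\ref{system}), then the $\Omega^{(i)}$ are closed. Conversely, if they are closed, then (\ref{system}) has a solution $\tilde F$ near $X$ such that $\tilde F=0$ and $d\tilde F=dF$ at all points of $X$.
\item If $F$ solves (\ref{system}), then for any $\gamma\in[\gamma]$ the three metrics $\gamma^{(i)}=|\Omega^{(i)}|_\gamma\,\gamma$ are scalar--flat and K\"ahler, with K\"ahler forms $\Omega^{(i)}$.
\end{enumerate}
\end{theo1}

\noindent
Here the norm on two--forms is scaled so that K\"ahler forms have length one.

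In \cite{DT} the converse in (2) is stated with $\tilde F=F$. This cannot hold literally, because the construction only involves $X$ and the values of $dF$ on $X$. If $F$ is a solution, then $F+F^3$ gives the same conformal structure and the same forms, although
\[
\Big(\Delta_g+\frac1{12}\Big)(F+F^3)=F\Big(6|dF|^2-\frac16F^2\Big)
\]
does not vanish identically near $X$. Part (2) as stated above is an exact characterisation of the functions $F$ for which the forms are closed.

\section{The cone over the space of conics}\label{sec_cone}

Let $\QQ\cong\R^6$ be the vector space of all quadratic forms on $\R^3$. We extend $F$ from its domain in $M$ to an open cone in $\QQ$ by
\[
F(\lambda A)=\lambda^{-1}F(A),\qquad\lambda>0 .
\]
All our constructions are $SL(3,\R)$--equivariant, so pointwise statements on $M$ may be checked at $A=\one$.

\subsection{Equations with constant coefficients}
Let $D=(D^{ij})$ be the symmetric matrix of constant vector fields on $\QQ$ such that $dF=(D^{ij}F)\,dA_{ij}$. Define two symmetric matrices of functions by
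\[
P=DF,\qquad K=\adj(D)F,
\]
where $\adj$ is the adjugate. The entries of $\adj(D)$ are the $2\times2$ minors of $D$, up to sign. Thus $K=0$ if and only if $D^{ij}D^{kl}F$ is symmetric in all four indices.

\begin{prop}\label{prop_flat}
The first equation in (\ref{system}) is equivalent to $\Tr(A^{-1}K)=0$. The whole system is equivalent to $K=0$.
\end{prop}

\begin{proof}
Work at $A=\one$, where tangent vectors to $M$ are trace--free matrices $V$ and the geodesics are $\exp(\lambda V)$. Then
\begin{equation}\label{hess}
\nabla^2F(V,V)=\big(\Tr(VD)\big)^2F+\Tr(V^2P).
\end{equation}
Let $e_1,\dots,e_5$ be a basis of $T_\one M$ with $\Tr(e_ae_b)=\delta_{ab}$, so that
\[
\sum_a(e_a)_{ij}(e_a)_{kl}=\tfrac12(\delta_{ik}\delta_{jl}+\delta_{il}\delta_{jk})-\tfrac13\delta_{ij}\delta_{kl}.
\]
This gives $\sum e_a^2=\frac53\one$ and $\sum e_aVe_a=\frac16V$, and then
\[
\sum_{a,b}\Tr(Ve_ae_b)\,e_ae_b=\big(\tfrac1{12}+\tfrac56-\tfrac13\big)V=\tfrac7{12}V.
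\]
Put $T=\Tr D$ and $D_0=D-\frac13T\one$. Contracting (\ref{hess}) with $g$ and $G$ yields
\[
4\Delta_gF=\Tr(D_0^2)F+\tfrac53\Tr P,\qquad
-2\,\Box F(V)=\Tr(VD_0^2)F+\tfrac7{12}\Tr(VP).
\]
By the Cayley--Hamilton theorem $\adj D=D^2-TD+\Tr(\adj D)\one$, so
\[
\Tr(D_0^2)=-2\Tr(\adj D)+\tfrac23T^2,\qquad
\Tr(VD_0^2)=\Tr(V\adj D)+\tfrac13T\Tr(VD).
\]
Euler's relation at $A=\one$ gives $\Tr P=-F$, $TP=-2P$ and $T^2F=2F$. Therefore
\[
\Delta_gF+\tfrac1{12}F=-\tfrac12\Tr K,\qquad
\big(\Box F-\tfrac1{24}dF\big)(V)=-\tfrac12\Tr(VK).\qedhere
\]
\end{proof}

For example, $F=1/A_{11}+1/A_{22}-1/A_{33}$ is a solution with a non--empty zero set and $\det P\neq0$.

\subsection{The Jacobian of three conics}
For quadratic forms $U_1,U_2,U_3$ in the variables $(Y^1,Y^2,Y^3)=(x,y,z)$ set
\[
\Jac(U_1,U_2,U_3)=\det(\p_iU_j),\qquad \p_i=\p/\p Y^i .
\]
This is a cubic, so its partial derivatives are again quadratic forms. The following lemma is classical. Its first part underlies Sylvester's formula for the resultant of three conics \cite[Chapter 3]{GKZ}.

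\begin{lemma}\label{lem_jac}
Let $U_1,U_2,U_3$ be complex quadratic forms which vanish at $Z\neq0$. Then
\begin{enumerate}
\item[(a)] each $\p_i\Jac(U_1,U_2,U_3)$ vanishes at $Z$;
\item[(b)] $Z^i\p_i\Jac(U_1,U_2,U_3)$ is a linear combination of $U_1,U_2,U_3$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $Z=(0,0,1)$. The column $\mathbf u=(U_1,U_2,U_3)^T$ has the form $z(x\mathbf a+y\mathbf b)+\mathbf c(x,y)$, with $\mathbf a,\mathbf b$ constant and $\mathbf c$ quadratic. As $x\mathbf c_x+y\mathbf c_y=2\mathbf c$,
\[
\Jac=\det(z\mathbf a+\mathbf c_x,\;z\mathbf b+\mathbf c_y,\;x\mathbf a+y\mathbf b)
=-2z\det(\mathbf a,\mathbf b,\mathbf c)+(\mbox{a cubic in }x,y).
\]
This vanishes to second order at $x=y=0$, and $\p_z\Jac=-2\det(\mathbf a,\mathbf b,\mathbf u)$.
\end{proof}

\subsection{Closed three--forms}
Let $E$ be the Euler vector field on $\QQ$, whose value at $A$ is $A$. Define three--forms $\Psi_i$ and two--forms $\Sigma_i$ by
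\begin{equation}\label{forms}
\Psi_i(U_1,U_2,U_3)=dF\big(\p_i\Jac(U_1,U_2,U_3)\big),\qquad \Sigma_i=E\hook\Psi_i .
\end{equation}
We use the abbreviations $\Psi(Z)=Z^i\Psi_i$, $\Sigma(Z)=Z^i\Sigma_i$ and $dA(Z)=Z^iZ^jdA_{ij}$. The coefficients of $\Psi_i$ are homogeneous of degree $-2$, so $\mathcal L_E\Psi_i=\Psi_i$, that is
\begin{equation}\label{cartan}
d\Sigma_i=\Psi_i-E\hook d\Psi_i .
\end{equation}

\begin{prop}\label{prop_closed}
The forms $d\Psi_i$ vanish at every point where $K=0$. In particular $d\Sigma_i=\Psi_i$ if $F$ solves (\ref{system}).
\end{prop}

\begin{proof}
Fix $i$, and define constant three--forms $\psi_{jk}=\psi_{kj}$ on $\QQ$ by $\p_i\Jac=Y^jY^k\psi_{jk}$. Then $\Psi_i=(D^{jk}F)\psi_{jk}$, and
\[
d\Psi_i=(D^{lm}D^{jk}F)\,dA_{lm}\wedge\psi_{jk}.
\]
By Lemma \ref{lem_jac}(a) the form $Z^jZ^k\psi_{jk}$ vanishes on the kernel of $dA(Z)$. Hence
\[
Z^lZ^mZ^jZ^k\,dA_{lm}\wedge\psi_{jk}=0\quad\mbox{for all }Z,
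\]
so the totally symmetric part of $dA_{lm}\wedge\psi_{jk}$ is zero. Where $K=0$, this is the only part which contributes to $d\Psi_i$.
\end{proof}

\section{Tri--K\"ahler structures in dimension four}\label{sec_kahler}

In this section we prove all of Theorem \ref{main} except the converse in (2). The function $F$ is not assumed to solve any equation until the last paragraph.

At a point $A\in X$ we have $dF(A)=-F=0$, so the kernel of $dF$ in $\QQ$ is $T_AX\oplus\R A$. If $A=\one$, then $P$ is trace--free, $\nabla F=P/4$, and $J$ is a non--zero multiple of $\Tr(P^3)=3\det P$. The hypothesis $J\neq0$ therefore says that $P$ is invertible on $X$.

\subsection{The null cone}
Substituting (\ref{param}) identifies linear forms on $\C^3$ with binary quadratics, and quadratic forms modulo $A$ with binary quartics. At $A\in X$ we can thus regard $dF$ as a linear function on quartics, and $P$ as the bilinear form $(k,k')\mapsto dF(kk')$ on quadratics. Up to a constant factor $dF(h\iota)$ is the complete contraction of $\rho(dF)$ with $h$ and $\iota$, which is $\langle\langle h,\rho(dF)\rangle_3,\iota\rangle_1$. So the cubics in the definition of $\NN$ form the space
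\[
\HH=\{h:\ dF(sh)=dF(th)=0\},\qquad\dim\HH\geq2 .
\]

\begin{lemma}\label{lem_cone}
The map $h\otimes\iota\mapsto h\iota$ is an isomorphism $\HH\otimes\C^2\to\C\otimes T_AX$, and $\NN$ is the null cone of a Riemannian conformal structure $[\gamma]$.
\end{lemma}

\begin{proof}
If $sh_1=th_2$ with $h_1,h_2\in\HH$, then $h_1=tk$ and $h_2=sk$ for a quadratic $k$. Then $dF$ annihilates $s^2k$, $stk$ and $t^2k$, so $k\in\ker P=0$. The map is therefore injective, and by counting dimensions it is bijective with $\dim\HH=2$. Hence $\NN$ is the cone of decomposable tensors, which is a non--degenerate quadric.

As $\overline{Z(s,t)}=Z(i\bar t,-i\bar s)$, complex conjugation of vectors corresponds to the operation $\phi^*(s,t)=\overline{\phi(i\bar t,-i\bar s)}$ on binary forms. This preserves $\HH$, since $dF$ is real, and takes $h\otimes\iota$ to $h^*\otimes\iota^*$. A non--zero $\iota$ is never proportional to $\iota^*$. So $\NN$ is a real quadric without real points.
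\end{proof}

We orient $X$ so that the null planes $h\otimes\C^2$ are anti--self--dual. Their bivectors span all anti--self--dual bivectors, so a two--form is self--dual if and only if it vanishes on each of these planes.

\subsection{The self--dual two--forms}
For the rest of this section all forms are pulled back to $X$.

\begin{prop}\label{prop_sd}
For every $Z\in\C^3$
\begin{equation}\label{key}
dA(Z)\wedge\Sigma(Z)=A(Z)\,\Psi(Z).
\end{equation}
The forms $\Sigma_i$ are a basis of $\Lambda^2_+(X)$, and $\Sigma_i\wedge\Sigma_j=A_{ij}\,\nu$ for a volume form $\nu$.
\end{prop}

\begin{proof}
By Lemma \ref{lem_jac}(b), $\Psi(Z)$ vanishes on any three vectors of $\QQ$ annihilated by both $dF$ and $dA(Z)$. Thus $dA(Z)\wedge\Psi(Z)=0$ on $\ker dF$. Contracting with $A\in\ker dF$ gives (\ref{key}).

Let $h\neq0$ be any cubic, and let $\rho(U)=sh$ and $\rho(V)=th$. The roots of $h$ are common zeros of $A$, $U$ and $V$. If they are distinct, Lemma \ref{lem_jac}(a) shows that $h$ divides the quartic corresponding to $\p_i\Jac(A,U,V)$. By continuity this holds for all $h\neq0$. If $h\in\HH$, then $dF$ annihilates every quartic divisible by $h$, so $\Sigma_i(U,V)=0$. Hence $\Sigma_i$ is self--dual.

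Now let $A(Z)=0$ and $Z\neq0$. The form $dA(Z)$ is not zero on $T_AX$, for otherwise $P^{ij}$ would be proportional to $Z^iZ^j$. By (\ref{key}) it divides $\Sigma(Z)$, so $\Sigma(Z)\wedge\Sigma(Z)=0$. A quadratic form which vanishes on the conic is a multiple of $A$, and so $\Sigma_i\wedge\Sigma_j=A_{ij}\nu$ for some four--form $\nu$.

A non--zero real self--dual form has non--zero square, so it remains to find one non--zero value of some $\Sigma_i$. Take $A=\one$ and diagonalise $P$ by a rotation. Then $xz$ and $yz$ are tangent to $X$, and
\begin{equation}\label{nonzero}
\Jac(A,xz,yz)=2z(z^2-x^2-y^2),\qquad
\Sigma_3(xz,yz)=dF(8z^2-2A)=8P^{33}\neq0 .
\end{equation}
Thus $\nu\neq0$, and the $\Sigma_i$ are independent.
\end{proof}

\subsection{A sphere of K\"ahler structures}
For a non--zero constant real covector $w=(w_i)$ put
\begin{equation}\label{Omega}
\Omega_w=q^{-3/2}\,\Sigma(N),\qquad\mbox{where}\quad N=A^{-1}w,\quad q=w_iN^i=A(N).
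\end{equation}
Let $\Omega^{(1)},\Omega^{(2)},\Omega^{(3)}$ correspond to the three coordinate covectors. By Proposition \ref{prop_sd} they are a basis of $\Lambda^2_+(X)$, and at any given point every self--dual form is a multiple of some $\Omega_w$.

\begin{lemma}\label{lem_dOmega}
$d\Omega_w=q^{-3/2}N^i(d\Sigma_i-\Psi_i)$.
\end{lemma}

\begin{proof}
Apply $(A^{-1})^{ij}\p^2/\p Z^i\p Z^j$ to (\ref{key}). Since $\Tr(A^{-1}dA)=0$ on $M$, the result is
\[
4\,(A^{-1}dA\,Z)^i\wedge\Sigma_i=10\,\Psi(Z).
\]
Set $Z=N$ here and in (\ref{key}). As $dN=-A^{-1}dA\,N$ and $dq=-N^iN^jdA_{ij}$, we find
\[
dN^i\wedge\Sigma_i=-\tfrac52\Psi(N),\qquad dq\wedge\Sigma(N)=-q\,\Psi(N).
\]
Hence $q^{3/2}d\Omega_w=\frac32\Psi(N)-\frac52\Psi(N)+N^id\Sigma_i$.
\end{proof}

We need two standard facts. An almost complex structure is integrable if $T^{0,1}$ is involutive \cite{NN}. On a K\"ahler surface with K\"ahler form $\Omega$ and scalar curvature $R$, the self--dual Weyl tensor satisfies $W_+\Omega=\frac R6\Omega$ \cite[Proposition 2]{derdzinski}.

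\begin{theo}\label{theo_kahler}
Suppose that $d\Sigma_i=\Psi_i$ on $X$. Then $[\gamma]$ is anti--self--dual, and each $\gamma_w=|\Omega_w|_\gamma\,\gamma$ is a scalar--flat K\"ahler metric with K\"ahler form $\Omega_w$.
\end{theo}

\begin{proof}
The form $\Omega_w$ is self--dual and has length one with respect to $\gamma_w$. It is therefore the fundamental form of an orthogonal almost complex structure $I_w$. It is closed by Lemma \ref{lem_dOmega}, so we must show that $I_w$ is integrable.

Under our hypothesis (\ref{key}) says that
\begin{equation}\label{omega}
\omega(Z)=\frac{\Sigma(Z)}{A(Z)}\quad\mbox{is closed for every constant }Z\in\R^3\setminus\{0\}.
\end{equation}
Let $u,v$ be a basis of $\ker w\subset\R^3$. The quadratic $A(u+\lambda v)$ has roots $\tau,\bar\tau$, where $\tau$ is a smooth function on $X$ with positive imaginary part. Expand in partial fractions:
\[
\omega(u+\lambda v)=\frac{\sigma}{\lambda-\tau}+\frac{\bar\sigma}{\lambda-\bar\tau},
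\qquad \sigma=\frac{\Sigma(u+\tau v)}{(\tau-\bar\tau)A(v)} .
\]
At each point of $X$ the exterior derivative of this expression is a rational function of $\lambda$, which vanishes identically by (\ref{omega}). Its residue at $\lambda=\tau$ is $d\sigma$, so $d\sigma=0$.

The vector $u+\tau v$ is non--zero, null for $A$, and $A$--orthogonal to $N$. By Proposition \ref{prop_sd}, $\sigma$ is a nowhere zero self--dual form with $\sigma\wedge\sigma=0=\sigma\wedge\Omega_w$. Since
\[
\C\otimes\Lambda^2_+=\C\,\Omega_w\oplus\Lambda^{2,0}\oplus\Lambda^{0,2},
\]
either $\sigma$ or $\bar\sigma$ spans $\Lambda^{2,0}$. Thus $T^{0,1}$ is the kernel of a closed form, so it is involutive, and $\gamma_w$ is K\"ahler.

The eigenspaces of $W_+$ depend only on $[\gamma]$, and we now know that every non--zero self--dual form is an eigenvector. As $W_+$ is trace--free, it vanishes. The formula $W_+\Omega_w=\frac R6\Omega_w$ then gives $R=0$ for each $\gamma_w$.
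\end{proof}

If $F$ solves (\ref{system}), then $d\Sigma_i=\Psi_i$ by Proposition \ref{prop_closed}. This proves parts (1) and (3) of Theorem \ref{main}, and the direct statement in (2).

\section{From closed two--forms to solutions}\label{sec_converse}

Assume now that $\Omega^{(1)},\Omega^{(2)},\Omega^{(3)}$ are closed. By Lemma \ref{lem_dOmega} this is equivalent to $d\Sigma_i=\Psi_i$ on $X$, so Theorem \ref{theo_kahler} and (\ref{omega}) apply. We first determine what this says about $K$, and then obtain $\tilde F$ from a Cauchy problem.

\begin{lemma}\label{lem_PK}
At each point of $X$ the matrix $PK$ is a multiple of the identity.
\end{lemma}

\begin{proof}
The definition of $\Psi_i$ and the first assertion of Proposition \ref{prop_closed} do not use homogeneity. For any function on $\QQ$, the value of $d\Psi_i$ at a point is linear in the Hessian and vanishes with $K$, so it is a linear function of $K$. Identifying four--forms with bivectors by a constant volume form $\mathrm{vol}$ on $\QQ$, we get an $SL(3,\R)$--equivariant map
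\[
\QQ\otimes\R^3\longrightarrow\Lambda^2\QQ,\qquad K\otimes Z\longmapsto Z^id\Psi_i .
\]
This map is not zero. Indeed, let $\ell$ be the linear function $dF|_A$ for some $A\in X$. The four--form associated with the function $\ell^2/2$ and $i=3$ is $(dF\wedge\Psi_3)|_A$, which is non--zero by (\ref{nonzero}).

The representation $\Lambda^2\QQ$ is absolutely irreducible of dimension $15$, so it occurs at most once in a space of dimension $18$. By Schur's lemma the map is unique up to scale. Hence there is a constant $c\neq0$ such that, for all covectors $P',P''$ regarded as symmetric matrices,
\[
d\Psi_i\wedge P'\wedge P''=c\,\epsilon_{ijk}(P'KP'')^{jk}\,\mathrm{vol}.
\]

As $\Psi_i=d\Sigma_i$ on $X$, the form $d\Psi_i$ pulls back to zero on $X$, and by (\ref{cartan}) so does $E\hook d\Psi_i$. Thus at $A\in X$ the form $d\Psi_i$ vanishes on $\ker dF$, which means that $d\Psi_i\wedge P=0$. It follows that $PKP''$ is symmetric for every symmetric $P''$. So $PK$ is symmetric and commutes with all symmetric matrices, and is therefore scalar.
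\end{proof}

In the next lemma we use Morrey's theorem \cite{morrey} that smooth solutions of real--analytic elliptic systems are real--analytic.

\begin{lemma}\label{lem_analytic}
The hypersurface $X\subset M$, and the normal derivative of $F$ along it, are real--analytic.
\end{lemma}

\begin{proof}
Use holomorphic coordinates for $\gamma^{(1)}$ on $X$. Vanishing of the scalar curvature is an analytic elliptic equation of order four for a local K\"ahler potential, so $\gamma^{(1)}$ is analytic. The forms $\omega(Z)$ are closed and self--dual, hence harmonic, hence analytic. For independent $u,v\in\R^3$ the forms $\omega(u),\omega(v)$ are pointwise independent, and
\[
\omega(u+v)=\frac{A(u)}{A(u+v)}\,\omega(u)+\frac{A(v)}{A(u+v)}\,\omega(v).
\]
So all ratios $A(u)/A(v)$ are analytic on $X$. As $\det A=1$, the embedding $A:X\to M$ is analytic, and so is $\Sigma(Z)=A(Z)\omega(Z)$. Finally, $\Sigma_i$ is the normal derivative of $F$ times the two--form obtained by replacing $dF$ with the unit conormal in (\ref{forms}). That form is analytic and nowhere zero, so the normal derivative is analytic.
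\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{main}]
By Lemma \ref{lem_analytic} and the Cauchy--Kovalevskaya theorem, the elliptic equation $\Delta_g\tilde F=-\tilde F/12$ has a unique analytic solution near $X$ with $\tilde F=0$ and $d\tilde F=dF$ on $X$. In a small enough neighbourhood its zero set is $X$, and it defines the same forms on $X$ as $F$ does. We may therefore replace $F$ by $\tilde F$. By Proposition \ref{prop_flat} we then have $\Tr(A^{-1}K)=0$, and we must show that $K=0$.

Suppose that $K=F^mk$ near $X$, where $m\geq0$ and $k$ is analytic and homogeneous. We claim that $Pk$ is scalar on $X$. For $m=0$ this is Lemma \ref{lem_PK}. For $m\geq1$ the identity $D\adj(D)=\det(D)\one$ shows that the matrix
\[
DK=F^{m-1}(mPk+F\,Dk)
\]
is scalar. The claim follows on dividing by $F^{m-1}$ and restricting to $X$.

Thus $k=\mu P^{-1}$ on $X$ for some function $\mu$, while $\Tr(A^{-1}k)=0$. At $A=\one$ the matrix $P$ is real, symmetric and trace--free, so
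\[
\Tr(P^{-1})=-\frac{\Tr(P^2)}{2\det P}\neq0 .
\]
Hence $\mu=0$, and $K$ is divisible by $F^{m+1}$. By induction $K$ vanishes to infinite order along $X$. Being analytic, it vanishes near $X$.
\end{proof}

\section*{Appendix}
The two arguments below are not used in the proof of Theorem \ref{main}.

\subsection*{The Penrose--Radon transform}
Theorem 3.1 of \cite{DT} states that
\[
F(A)=\oint_\Gamma f(Z(s,t))\,(s\,dt-t\,ds)
\]
solves (\ref{system}) when $f$ is holomorphic and homogeneous of degree $-1$ near a contour $\Gamma$ in the conic. The Poincar\'e residue of $\epsilon_{ijk}Z^idZ^j\wedge dZ^k/A(Z)$ along the conic has no zeros or poles, so it is a constant multiple of $s\,dt-t\,ds$. By $SL(3,\R)$--invariance the constant does not depend on $B$ in (\ref{param}). Up to a constant factor, therefore,
\[
F(A)=\int\frac{f(Z)\,\epsilon_{ijk}Z^idZ^j\wedge dZ^k}{A(Z)},
\]
where the integral is over a tube around $\Gamma$, which can be held fixed under small changes of $A$. This expression is homogeneous of degree $-1$ in $A$. The operator $D^{ij}D^{kl}$ multiplies the integrand by the totally symmetric factor $2Z^iZ^jZ^kZ^l/A(Z)^2$, so $K=0$ and Proposition \ref{prop_flat} applies. This is the usual way in which such integrals satisfy the hypergeometric equations of \cite{GZK}, and we claim no novelty for the equations $K=0$.

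\subsection*{Poncelet triangles}
The Poncelet property in Theorem 1 of \cite{DT} concerns the map $Q(p)=\langle p,p\rangle_2$ from binary cubics to binary quadratics, and the base conic of perfect squares. It can be seen from the chords of the twisted cubic, a familiar device in this subject (see \cite{valles}).

Let $L\subset\CP^3$ be a line which misses the twisted cubic of perfect cubes, and whose image is a non--singular conic $A$. A general plane through $L$ meets the twisted cubic in three distinct points $\alpha_1^3,\alpha_2^3,\alpha_3^3$. The chord joining two of them meets $L$ at a point $a\alpha_i^3+b\alpha_j^3$ with $ab\neq0$, which $Q$ sends to $\alpha_i\alpha_j$. So the triangle with vertices $\alpha_1\alpha_2,\alpha_2\alpha_3,\alpha_3\alpha_1$ is inscribed in $Q(L)$. Each side consists of the multiples of one $\alpha_i$, and so touches the base conic.

Take this triangle as the coordinate triangle, and let $S$ be the inverse of the matrix of the base conic. Both $A$ and $S$ have zero diagonal, and the coordinates can be scaled so that the other entries of $S$ equal $1$. Then
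\[
2\Tr\big((SA)^2\big)=4(A_{12}+A_{13}+A_{23})^2=\big(\Tr(SA)\big)^2 .
\]
In coordinates where $S=\one$ this is the relation $2\Tr(A^2)=(\Tr A)^2$ of \cite{DT}.

\end{document}
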